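\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defn}{Definition}
\newtheorem{problem}{Problem}
\newcommand{\tp}{\widetilde{\pi}}
\newcommand{\ts}{\widetilde{\sigma}}

\title{A short proof of the stability of the potential function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The potential function $\sigma(H,n)$ is the least even sum that forces an $n$-term graphic sequence to have a realization containing $H$. Erbes, Ferrara, Martin and Wenger defined stability for this function, gave a sufficient condition for a graph to be $\sigma$-stable, and settled some of the remaining graphs. We give a short, self-contained proof of their two main theorems, using only counting and exchanges of two or three edges. The argument also recovers the asymptotic formula for $\sigma(H,n)$ and gives the optimal linear form of stability. It removes a hypothesis from the second theorem, and so characterizes all $\sigma$-stable graphs.
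\end{abstract}

\maketitle

\section{Introduction}

A nonincreasing sequence $\pi=(d_1,\ldots,d_n)$ is \emph{graphic} if it lists the degrees of some simple graph, called a \emph{realization} of $\pi$. It is \emph{potentially $H$-graphic} if one of its realizations has a subgraph isomorphic to $H$. Write $\sigma(\pi)=d_1+\cdots+d_n$. The following relative of the Tur\'an problem comes from~\cite{EJL}.

\begin{problem}[Erd\H os, Jacobson and Lehel]
Find the least even integer $\sigma(H,n)$ for which every $n$-term graphic sequence with sum at least $\sigma(H,n)$ is potentially $H$-graphic.
\end{problem}

Erbes, Ferrara, Martin and Wenger~\cite{EFMW} studied when the nearly extremal sequences for this problem must resemble the known constructions. Our purpose is to prove their results by a direct argument. Section~\ref{sec:background} reviews earlier work and Section~\ref{sec:main} states the theorems. Section~\ref{sec:tech} contains three lemmas on edge exchanges, from which the theorems are deduced in Section~\ref{sec:proofs}. Section~\ref{sec:cycles} treats a family of graphs left open by the theorems of~\cite{EFMW}.

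We write $\Delta(G)$ for the maximum degree, $G[X]$ for an induced subgraph and $\vee$ for the join. The open and closed neighborhoods of $v$ are $N(v)$ and $N[v]$, and $N[Z]=\bigcup_{z\in Z}N[z]$. Throughout, $H$ is a graph with at least one edge, $k$ is its order, $\alpha$ is its independence number, and
\[
r=k-\alpha .
\]
Thus $H\subseteq K_r\vee\overline K_\alpha$. We assume that $n$ is large in terms of $k$, and the constants implied by $O(1)$ depend only on $k$.

\section{Background}\label{sec:background}

By the stability theorem of Erd\H os~\cite{Erd} and Simonovits~\cite{Sim}, an $H$-free graph with nearly the maximum number of edges is close to a Tur\'an graph. For cliques, F\"uredi~\cite{Fur} bounded the distance linearly in the number of missing edges. For the potential function, the role of the Tur\'an graph is played by sequences of Ferrara, LeSaulnier, Moffatt and Wenger~\cite{FLMW}, who used them to determine $\sigma(H,n)$ asymptotically.

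The proof of stability in~\cite{EFMW}, the only one we know, refines the algorithm of~\cite{FLMW}. It alternately removes a nearly dominating vertex and lays off small terms by the Kleitman--Wang theorem, tracking the error at each round. It relies on the asymptotic formula and the Bounded Maximum Degree Theorem of~\cite{FLMW}, and on results of Yin and Li about cliques and of Yin about split graphs. Our proof has no such algorithm and assumes none of these results. We count the large terms of the sequence, and that number tells us which construction to compare it with.

Several ingredients are borrowed. The closest work is an earlier paper of Erbes, Ferrara, Martin and Wenger~\cite{Shape}, which compares sequences termwise with the same constructions and also divides into cases by the number of large terms. Its comparison first levels off some terms, which can move a sequence by a distance of order $n$. Choosing a realization with as many edges of a fixed copy of $H$ as possible is a standard device, used in~\cite{FLMW,Shape}, and the exchanges in Lemma~\ref{lem:exchange} occur in those papers. Lemma~\ref{lem:few} is a weak case of a theorem of Yin and Li~\cite{YinLi}. The way a clique is completed in Claim~\ref{claim:star} is from~\cite{FLMW}, and the construction showing instability is from~\cite{EFMW}. What makes the proof short is Lemma~\ref{lem:embed}, which embeds a whole join in one step, together with its application to induced subgraphs in Lemma~\ref{lem:main}.

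\section{Main Results}\label{sec:main}

We begin with the constructions of~\cite{FLMW}.

\begin{defn}
For $\alpha+1\le i\le k$, let $\nabla_i$ be the least maximum degree of an $i$-vertex induced subgraph of $H$. Let
\[
\tp_i=\bigl((n-1)^{k-i},\,(k-i+\nabla_i-1)^{n-k+i}\bigr),
\]
where exponents are multiplicities and the last term is lowered by $1$ if the sum is odd. Put
\[
\ts_i=2(k-i)+\nabla_i-1,\qquad \ts=\max_i\ts_i,\qquad \mathcal P(H,n)=\{\tp_i:\ts_i=\ts\}.
\]
\end{defn}

The join of $K_{k-i}$ with a regular or nearly regular graph realizes $\tp_i$. Deleting the $k-i$ dominating vertices from any realization leaves maximum degree less than $\nabla_i$. A copy of $H$ would have at least $i$ vertices in what is left, so $\tp_i$ is not potentially $H$-graphic. Since $1\le\nabla_i\le i-1$, summing the terms gives
\begin{equation}\label{eq:lower}
\ts_i n-k^2\le\sigma(\tp_i)\le\ts_i n,\qquad\text{and hence}\qquad \sigma(H,n)\ge\ts n-k^2 .
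\end{equation}

For $n$-term sequences $\pi=(d_j)$ and $\pi'=(d'_j)$, let $\|\pi-\pi'\|=\sum_j|d_j-d'_j|$.

\begin{defn}[\cite{EFMW}]
The graph $H$ is \emph{$\sigma$-stable} if for each $\epsilon>0$ there are $\delta>0$ and $n_0$ with the following property. Whenever $\pi$ is a graphic sequence of length $n\ge n_0$ that is not potentially $H$-graphic and $\sigma(\pi)\ge\sigma(H,n)-\delta n$, some $\pi'\in\mathcal P(H,n)$ satisfies $\|\pi-\pi'\|<\epsilon n$.
\end{defn}

Let $i^*$ be the least index with $\ts_{i^*}=\ts$. The main theorem of~\cite{EFMW} is as follows.

\begin{thm}\label{thm:low}
If $2i^*-\nabla_{i^*}\le2\alpha$, then $H$ is $\sigma$-stable.
\end{thm}

The hypothesis says exactly that $\ts\ge2r-1$. Every $H$ satisfies
\[
\ts\ge\ts_{\alpha+1}=2r-3+\nabla_{\alpha+1}\ge2r-2 .
\]
So in the remaining case we have $2i^*-\nabla_{i^*}=2\alpha+1$, $\ts=2r-2$, $\nabla_{\alpha+1}=1$, and
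\[
\tp_{\alpha+1}=\bigl((n-1)^{r-1},(r-1)^{n-r+1}\bigr)\in\mathcal P(H,n).
\]
If also $r=1$, then $H$ has just one edge. It is then trivially $\sigma$-stable, as only the zero sequence $\tp_k$ fails to be potentially $H$-graphic. For $r\ge2$ we need the double star $S_{b_1,b_2}$, which consists of two adjacent centers with $b_1$ and $b_2$ leaves attached.

\begin{thm}\label{thm:high}
If $2i^*-\nabla_{i^*}=2\alpha+1$ and $r\ge2$, then $H$ is $\sigma$-stable if and only if $H\subseteq K_{r-2}\vee S_{b_1,b_2}$ for some $b_1,b_2$ with $b_1+b_2=\alpha$.
\end{thm}

In~\cite{EFMW}, the ``if'' direction is proved under the added assumption that some $\alpha+1$ vertices of $H$ induce exactly one edge.

In both theorems we prove a quantitative form of stability. If $\pi$ is not potentially $H$-graphic and $\sigma(\pi)\ge\sigma(H,n)-n/2$, we find $\pi'\in\mathcal P(H,n)$ with
\begin{equation}\label{eq:goal}
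\|\pi-\pi'\|\le\sigma(H,n)-\sigma(\pi)+O(1).
\end{equation}
This gives $\sigma$-stability with $\delta=\min\{\epsilon,1\}/2$. It is sharp up to the additive constant, because $\|\pi-\pi'\|\ge\sigma(\pi')-\sigma(\pi)$ and $\sigma(\pi')=\sigma(H,n)-O(1)$ by \eqref{eq:lower} and \eqref{eq:asym} below.

\section{Technical lemmas}\label{sec:tech}

Call two graphs \emph{equivalent} if they have the same vertex set and each vertex has the same degree in both. A graph is \emph{forcibly $H$-free} if no equivalent graph contains $H$, that is, if its degree sequence is not potentially $H$-graphic. This property passes to induced subgraphs, since replacing $G[X]$ by an equivalent graph changes no degree in $G$.

Given a graph $F$ with $V(F)\subseteq V(G)$, call $G$ \emph{$F$-optimal} if no equivalent graph contains more edges of $F$. Every equivalence class has an $F$-optimal member.

\begin{lem}\label{lem:exchange}
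Let $G$ be $F$-optimal, let $uv\in E(F)\setminus E(G)$, and let $ua,vb\in E(G)\setminus E(F)$. With neighborhoods taken in $G$,
\begin{enumerate}
\item[(i)] $a\in N[b]$, and
\item[(ii)] $G-V(F)$ has no edge $xy$ with $x\notin N[a]$ and $y\notin N[b]$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $a,b\notin\{u,v\}$. If (i) fails, exchange the edges $ua,vb$ for the nonedges $uv,ab$. If (ii) fails, exchange the edges $ua,vb,xy$ for the nonedges $uv,ax,by$. Here $ax\ne by$, since otherwise $a=y$ would be adjacent to $x$. Either exchange preserves all degrees, adds $uv$ and removes no edge of $F$, contrary to optimality.
\end{proof}

\begin{lem}\label{lem:few}
A forcibly $H$-free graph $G$ has fewer than $k$ vertices of degree at least $2k$.
\end{lem}

\begin{proof}
Otherwise, let $F$ be the complete graph on $k$ such vertices and take $G$ to be $F$-optimal. As $G$ contains no $K_k$, some edge $uv$ of $F$ is missing from $G$. The sets $A=N(u)\setminus V(F)$ and $B=N(v)\setminus V(F)$ each have more than $k$ vertices, so neither is a clique. Choose distinct nonadjacent $a,x\in A$ and distinct nonadjacent $b,y\in B$. By Lemma~\ref{lem:exchange}(i), each vertex of $A$ is equal or adjacent to each vertex of $B$. Since $x\notin N[a]$, it follows that $x\notin B$. Thus $x\ne y$, so $xy$ is an edge, contradicting Lemma~\ref{lem:exchange}(ii).
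\end{proof}

\begin{lem}\label{lem:embed}
Let $G$ be forcibly $H$-free. Suppose $V(G)$ is partitioned into a set $T$ of $t<k$ vertices of degree at least $k-1$ and a set $U$ of vertices of degree less than $2k$. If $J$ is a graph of order $k-t$ with $H\subseteq K_t\vee J$, then at most $10k^2$ vertices of $U$ have degree at least $t+\Delta(J)$.
\end{lem}

\begin{proof}
Suppose the set $W$ of these vertices has size greater than $10k^2$. Let $F$ be a copy of $K_t\vee J$ with $K_t$ placed on $T$ and $J$ placed on vertices of $W$, and take $G$ to be $F$-optimal. Some edge $uv$ of $F$ is missing from $G$. Each vertex of $F$ has degree at least as large in $G$ as in $F$, so there are edges $ua,vb\in E(G)\setminus E(F)$. Both $a$ and $b$ lie in $U$, because $F$ joins each vertex of $T$ to every other vertex of $F$. Therefore
\[
Z=U\cap\bigl(V(F)\cup N[a]\cup N[b]\bigr)
\]
has at most $5k$ vertices, and $|N[Z]|\le10k^2$. Choose $x\in W\setminus N[Z]$.

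If $x$ has a neighbor $y\in U$, then $x,y\in U\setminus Z$, contradicting Lemma~\ref{lem:exchange}(ii). Hence $N(x)\subseteq T$. As $d(x)\ge t+\Delta(J)$, this forces $N(x)=T$ and $\Delta(J)=0$. Then $uv$ has an end in $T$, which by symmetry we may take to be $u$. Now $ux\in E(G)\setminus E(F)$ and $x\notin N[b]$, contradicting Lemma~\ref{lem:exchange}(i).
\end{proof}

\section{Proofs of Theorems \ref{thm:low} and \ref{thm:high}}\label{sec:proofs}

Fix a graphic sequence $\pi=(d_1,\ldots,d_n)$ that is not potentially $H$-graphic, and a realization $G$. Let $T$ be the set of vertices of degree at least $2k$, let $U=V(G)\setminus T$, and let $t=|T|$. By Lemma~\ref{lem:few}, $t<k$. Put $m=10k^22^k$.

We use two identities. The first follows from $|z|=-z+2\max\{z,0\}$, and the second from counting the edges at $T$:
\begin{align}
\|\pi-\pi'\|&=\sigma(\pi')-\sigma(\pi)+2\sum_{j}\max\{d_j-d'_j,0\},\label{eq:dist}\\
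\sigma(\pi)&=2|E(G[T])|+\sum_{w\in U}\bigl(d(w)+|N(w)\cap T|\bigr).\label{eq:sum}
\end{align}

\begin{lem}\label{lem:main}
The following hold.
\begin{enumerate}
\item[(i)] If $t<r$, then $\|\pi-\tp_{k-t}\|\le\ts_{k-t}\,n-\sigma(\pi)+O(1)$.
\item[(ii)] If $t\ge r$, then at most $m$ vertices of $U$ have degree at least $r$, and $\sigma(\pi)\le(2r-2)n+O(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Apply Lemma~\ref{lem:embed} with $J$ an induced subgraph of $H$ of order $k-t$ and maximum degree $\nabla_{k-t}$. It shows that all but $10k^2$ of the terms $d_{t+1},\ldots,d_n$ are at most $t+\nabla_{k-t}-1$. The first $t$ terms of $\tp_{k-t}$ equal $n-1$. Allowing for the last term, $\pi$ thus exceeds $\tp_{k-t}$ in at most $10k^2+1$ positions, and by less than $2k$ in each. Now use \eqref{eq:dist} and \eqref{eq:lower}.

(ii) For each $r$-element set $R\subseteq T$, the graph $G[R\cup U]$ is forcibly $H$-free, and in it the vertices of $R$ have degree at least $2k-t>k$. By Lemma~\ref{lem:embed} with $J=\overline K_\alpha$, at most $10k^2$ vertices of $U$ have degree at least $r$ in this graph. Any $r$ neighbors of a vertex lie in $R\cup U$ for some such $R$, and there are at most $2^k$ choices of $R$. So at most $m$ vertices of $U$ have degree at least $r$ in $G$. Each of them contributes less than $4k$ to the sum in \eqref{eq:sum}, and every other vertex of $U$ contributes at most $2r-2$.
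\end{proof}

Distances are nonnegative and $\ts\ge2r-2$, so both cases give $\sigma(\pi)\le\ts n+O(1)$. With \eqref{eq:lower}, this reproves the formula of~\cite{FLMW} in the form
\begin{equation}\label{eq:asym}
\sigma(H,n)=\ts n+O(1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Suppose $\sigma(\pi)\ge\sigma(H,n)-n/2$, so that
\begin{equation}\label{eq:near}
\sigma(\pi)\ge(\ts-\tfrac12)n-k^2 .
\end{equation}
Since $\ts\ge2r-1$, Lemma~\ref{lem:main}(ii) rules out $t\ge r$. Hence Lemma~\ref{lem:main}(i) applies. Its left side is nonnegative and $\ts_{k-t}$ is an integer, so \eqref{eq:near} forces $\ts_{k-t}=\ts$. Thus $\tp_{k-t}\in\mathcal P(H,n)$, and Lemma~\ref{lem:main}(i) and \eqref{eq:lower} give \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Here $\ts=2r-2$. First suppose that $H\subseteq K_{r-2}\vee S_{b_1,b_2}$ with $b_1+b_2=\alpha$, and that $\sigma(\pi)\ge\sigma(H,n)-n/2$. Again \eqref{eq:near} holds. If $t<r$, we obtain \eqref{eq:goal} exactly as above, so let $t\ge r$.

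A vertex $w\in U$ of degree at most $r-1$ contributes at most $2r-3$ to \eqref{eq:sum}, unless $N(w)$ is an $(r-1)$-element subset of $T$. By \eqref{eq:near} and Lemma~\ref{lem:main}(ii), at least $n/2-O(1)$ vertices have such a neighborhood. Since $T$ has fewer than $2^k$ subsets, there are a set $Q\subseteq T$ of size $r-1$ and disjoint sets $W,W'\subseteq U$, each of size $k^2$, such that $N(w)=Q$ for all $w\in W\cup W'$.

\begin{claim}\label{claim:star}
Every vertex outside $Q$ has degree less than $L=k^3+m+k$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:star}]
Suppose $c'\notin Q$ has degree at least $L$. Then $c'\in T$, and $c'$ has at least $k^3$ neighbors in $U$ of degree at most $r-1$. Each of them is nonadjacent to some vertex of $Q$. Hence, for some $c\in Q$, there are $k^2$ vertices of $U$ adjacent to $c'$ but not to $c$. They lie outside $W\cup W'$. Match them with the vertices of $W'$, and for each matched pair $y,w'$ exchange $yc',w'c$ for $yc,w'c'$. The vertices of $W$ still have neighborhood $Q$, while those of $W'$ now have neighborhood $Q'=(Q\setminus\{c\})\cup\{c'\}$.

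Every nonadjacent pair in $Q\cup Q'$ can be written as $u,v$ with $u\in Q$ and $v\in Q'$. For each such pair, take new vertices $w\in W$ and $w'\in W'$ and exchange $uw,vw'$ for $uv,ww'$. This makes $Q\cup Q'$ a clique and leaves at least $k^2-\binom r2\ge k$ unused vertices in each of $W$ and $W'$. The clique, together with $b_1$ unused vertices of $W$ and $b_2$ of $W'$, contains $K_{r-2}\vee S_{b_1,b_2}$ with centers $c$ and $c'$. So $\pi$ is potentially $H$-graphic, a contradiction.
\end{proof}

By the claim, $d_j<L$ for all $j\ge r$. By Lemma~\ref{lem:main}(ii), at most $k+m$ terms of $\pi$ exceed $r-1$. Thus $\pi$ exceeds $\tp_{\alpha+1}$ in at most $k+m$ positions, and by less than $L$ in each. Now \eqref{eq:dist} and \eqref{eq:lower} give \eqref{eq:goal} with $\pi'=\tp_{\alpha+1}$.

Conversely, suppose $H$ is contained in no $K_{r-2}\vee S_{b_1,b_2}$ with $b_1+b_2=\alpha$. Following~\cite{EFMW}, let $\rho$ be the degree sequence of $\Gamma=K_{r-2}\vee S_{p,q}$, where $p+q=n-r$ and $|p-q|\le1$. Deleting the $r-2$ dominating vertices from any realization of $\rho$ leaves the degrees $p+1,q+1,1^{p+q}$. The first two sum to $p+q+2$, so those two vertices are adjacent and every other vertex is adjacent to one of them. Hence every realization of $\rho$ is isomorphic to $\Gamma$.

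The leaves of the double star are independent in $\Gamma$. A copy of $H$ in $\Gamma$ would therefore use at most $\alpha$ of them, and so would use exactly $\alpha$ leaves and all $r$ other vertices. This is excluded by assumption, so $\rho$ is not potentially $H$-graphic. By \eqref{eq:asym},
\[
\sigma(\rho)=(2r-2)n-r(r-1)=\sigma(H,n)-O(1).
\]
However, $\rho$ has a term equal to $n/2+O(1)$, whereas each term of each $\tp_i$ is either $n-1$ or less than $k$. So $\|\rho-\tp_i\|>n/3$ for all $i$, and $H$ is not $\sigma$-stable.
\end{proof}

\section{Even cycles}\label{sec:cycles}

We close with graphs that need Theorem~\ref{thm:high} without the added assumption of~\cite{EFMW}. Let $H=C_{2s}$ with $s\ge4$, so that $\alpha=r=s$. Any $s+1$ vertices induce at least $2s-2(s-1)=2$ edges, so that assumption fails.

The cycle has an induced $2K_2\cup(s-3)K_1$, so $\nabla_{s+1}=1$. As $\nabla_i\le2$ for all $i$, we get $\ts=2s-2$. Deleting $s-2$ suitable vertices leaves two three-vertex paths and $s-4$ isolated vertices, which form a spanning subgraph of $S_{2,s-2}$. Hence $C_{2s}\subseteq K_{s-2}\vee S_{2,s-2}$, and every even cycle of length at least $8$ is $\sigma$-stable. By contrast, $C_6$ is not $\sigma$-stable, as observed in~\cite{EFMW}.

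\end{document}
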